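\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\CE}{\mathcal E}
\newcommand{\BT}{\mathbb T}
\newcommand{\gen}{\mathsf g}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Finite covers of noncompact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Ker\'ekj\'art\'o--Richards classification of orientable surfaces to finite covers. For every finite group $G$, we show that regular $G$-covers of infinite-genus surfaces are classified by the action of $G$ on the marked end space together with one homology class, and we determine which invariants occur. Over a base of finite genus, the same invariants determine the cover up to finite ambiguity. We also determine when a given surface of infinite genus covers another surface with a given finite degree.
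\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Biringer, Chandran, Cremaschi, Tao, Vlamis, Wang and Whitfield \cite{covers} ask when one surface covers another, with or without restrictions on the covering. They show that each noncompact orientable surface covers each orientable surface with non-abelian fundamental group. Their covers have infinite degree. Here we treat finite degree, where the ends of the two surfaces constrain each other. We ask which covers exist, and also when two covering maps are topologically the same.

Our model is the theorem of Ker\'ekj\'art\'o and Richards \cite{Richards}. It says that an orientable surface $S$ is determined by its genus, its end space $\CE(S)$ and its set $\CE_g(S)$ of nonplanar ends, and it lists the values these invariants take.

Fix a finite group $G$. A \emph{$G$-surface} is a connected, oriented, borderless surface $\Sigma$ with a free orientation-preserving action of $G$, or equivalently a regular cover $\Sigma\to S$ with deck group $G$. Its \emph{end datum} $(X,X^\infty,\gen,\omega)$ consists of
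\begin{itemize}
\item the $G$-space $X=\CE(\Sigma)$,
\item the preimage $X^\infty\subset X$ of $\CE_g(S)$,
\item the genus $\gen$ of $S$,
\item the \emph{fundamental class} $\omega\in H_2(G,X)$.
\end{itemize}
When $S$ is closed, $\omega$ is the image of $[S]$ in the Schur multiplier $H_2(G)$. In general it lies in an inverse limit of finite relative homology groups, defined in \S\ref{sec:class}.

Let $N\trianglelefteq G$ be generated by the elements that fix infinitely many points of $X$. We call the end datum \emph{flexible} if $\gen=\infty$ or if $G/N$ is cyclic (possibly trivial).

\begin{theorem}[Classification]\label{thm:class}
Let $\Sigma$ and $\Sigma'$ be $G$-surfaces with flexible end data. A homeomorphism $\CE(\Sigma)\to\CE(\Sigma')$ is induced by an equivariant orientation-preserving homeomorphism $\Sigma\to\Sigma'$ if and only if it is an isomorphism of end data.

An end datum that is not flexible belongs to only finitely many $G$-surfaces, up to equivariant homeomorphism.
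\end{theorem}

For trivial $G$ this is Ker\'ekj\'art\'o's theorem. When $S$ has infinite genus, there is no condition on the group or on the ends. When $S$ has finite genus, so does $\Sigma/N$ (see Lemma \ref{lem:genus}), and $\Sigma/N\to S$ extends to a branched cover of closed surfaces. Flexibility asks only that this classical part of the cover be cyclic. Some such hypothesis is needed for uniqueness, since a closed surface can carry inequivalent free actions with the same class in $H_2(G)$ \cite{Liv86}.

The theorem applies to irregular finite covers through their Galois closures. It also applies to actions that are not free: one deletes the points with nontrivial stabilizer and keeps track of them as isolated ends. By \cite{ACCL}, such actions account for all finite subgroups of big mapping class groups.

\medskip

Next we say which invariants occur. For $x\in X$, let $G_x$ be its stabilizer, and let $N_x\trianglelefteq G_x$ be generated by the elements whose fixed points in $X$ accumulate at $x$. Each $x$ has a basis of clopen neighborhoods $y$, which we call \emph{cells}, and $\omega$ assigns to each of them a \emph{residue} $\mu(y)\in H_1(G_x)$. The residue records the abelianized monodromy around $y$. See \S\ref{sec:background} for these definitions and for that of an abstract end datum.

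\begin{theorem}[Realization]\label{thm:real}
A flexible end datum comes from a $G$-surface if and only if
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $G_x/N_x$ is cyclic for every $x\notin X^\infty$,
\item for every cell $y$ with center $x\notin X^\infty$, the images of the residues of the cells contained in $y$ generate $H_1(G_x)$, and
\item if $\gen=0$, the stabilizers $G_x$ generate $G$.
\end{enumerate}
\end{theorem}

These conditions are empty when $S$ is noncompact and has no planar ends. For instance:

\begin{corollary}\label{cor:count}
Let $\Sigma$ be a noncompact orientable surface with countably many ends, none of them planar. Up to conjugacy by orientation-preserving homeomorphisms fixing every end, the free orientation-preserving actions of $G$ on $\Sigma$ correspond bijectively to the pairs consisting of an action of $G$ on $\CE(\Sigma)$ and an element of $H_2(G,\CE(\Sigma))$.
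\end{corollary}

Thus every finite group has exactly one such action on the Loch Ness monster surface. On the surface with $n$ ends, all nonplanar, the actions fixing each end are parametrized by $H_1(G)^{n-1}$. Those inducing a given simply transitive action on the ends are parametrized by $H_2(G)$.

\medskip

We now turn to the existence of arbitrary finite covers. A cover $\Sigma\to S$ of degree $d$ induces a continuous map $f\colon\CE(\Sigma)\to\CE(S)$. Each end $x$ of $\Sigma$ has a \emph{multiplicity} $m(x)\geq1$, the degree of the cover on small neighborhoods of $x$. For every clopen $W\subset\CE(\Sigma)$, the function
\[
e\longmapsto\sum_{x\in W\cap f^{-1}(e)}m(x)
\]
is locally constant, and it equals $d$ when $W=\CE(\Sigma)$. Following Smith \cite{Smith}, we call any pair $(f,m)$ with this property a \emph{ramified covering of degree $d$}. The \emph{type} of $e\in\CE(S)$ is the partition of $d$ given by the multiplicities above $e$. Let $R$ be the closed set on which $m\geq2$, and let $R'$ be its set of accumulation points.

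\begin{theorem}[Existence of finite covers]\label{thm:hurwitz}
Let $S$ and $\Sigma$ be orientable borderless surfaces, with $\Sigma$ of infinite genus. A ramified covering $(f,m)\colon\CE(\Sigma)\to\CE(S)$ of degree $d$ is induced by a covering map $\Sigma\to S$ if and only if
\begin{enumerate}
\item $\CE_g(\Sigma)=f^{-1}(\CE_g(S))\cup R'$,
\item if $R\cap\CE_g(\Sigma)=\emptyset$, the finite sum $\sum_{x\in R}(m(x)-1)$ is even, and
\item we are not in the following case: $S$ is planar, $d=4$, the set $f(R)$ has exactly one accumulation point, one point of $f(R)$ has type $(3,1)$, and all its other points have type $(2,2)$.
\end{enumerate}
\end{theorem}

So whether $\Sigma$ covers $S$ with degree $d$ is decided by the two marked end spaces. For $\Sigma$ of finite genus, the corresponding realization question is the classical Hurwitz problem for closed surfaces, surveyed in \cite{PP}. Here is a sample consequence.

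\begin{corollary}\label{cor:cantor}
An orientable borderless surface finitely covers the sphere minus a Cantor set if and only if it is noncompact and has no isolated ends. In that case it is a double cover.
\end{corollary}

The closest earlier work is that of Ding \cite{Ding}, who extended Nielsen's classification of cyclic actions \cite{Nielsen} to noncompact surfaces using data at the ends. We do not claim the cyclic case of Theorem \ref{thm:class} as new. For cyclic groups, $\omega$ is determined by its residues; for general groups it is not, as the last example after Corollary \ref{cor:count} shows. In finite type, homology classifies actions after stabilization. For stabilization by handles this is due to Livingston \cite{Liv85}, with later developments in \cite{DT,CLP,FP}. For stabilization by branch points it is due to Conway and Parker; see \cite{FV,Wood,Samperton}. We borrow Livingston's bordism argument and the pigeonhole argument of Dunfield--Thurston \cite{DT}. Our group $U$ in \S\ref{sec:finitegenus} is a relative form of the group behind the lifting invariant in \cite{Wood}. Theorem \ref{thm:hurwitz} uses the existence theorems of Husemoller \cite{Husemoller} and Edmonds--Kulkarni--Stong \cite{EKS}. Finally, \cite{covers} announces work of Ghaswala and McLeay that builds finite covers from certain maps of end spaces. We have not seen that work, and it may overlap with the constructive half of Theorem \ref{thm:hurwitz}.

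\subsection{Ideas of the proofs}

Theorem \ref{thm:class} is proved by a back-and-forth argument. The main step is to show that a large compact piece of $\Sigma$, with each boundary circle labelled by the ends behind it, also appears in $\Sigma'$. We introduce moves on labelled surfaces that preserve the property of appearing in $\Sigma'$. The moves consume handles or branching, and the ends supply these without limit. We then show that homologous labelled surfaces are related by moves. Near a planar end of $S$ there are no handles, so bordism is unavailable, and we use central extensions instead.

To iterate, the complementary pieces must again have equal fundamental classes. This is not automatic. However, the possible discrepancies form a finite group, so we can rule them all out by first matching a much larger compact piece.

\medskip

For Theorem \ref{thm:real} we build the surface one compact layer at a time, distributing the fundamental class among the unfinished pieces. Condition (A2) is what allows each layer to be connected.

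\medskip

For Theorem \ref{thm:hurwitz}, the point is that a neighborhood of a nonplanar end can be built with any boundary monodromy, by pushing the error out to the end. What remains is a finite Hurwitz problem with positive genus or with many branch points.

\subsection{Outline of the paper}
In \S\ref{sec:background} we define the invariants and prove that (A1)--(A3) are necessary. Theorems \ref{thm:class}, \ref{thm:real} and \ref{thm:hurwitz} are proved in \S\ref{sec:classification}, \S\ref{sec:realization} and \S\ref{sec:arbitrary}, respectively.

\section{Background}\label{sec:background}

\subsection{Conventions}
Surfaces are second countable and oriented. Homeomorphisms, actions and coverings preserve orientation. The surfaces $S$ and $\Sigma$ are connected and borderless, while compact surfaces may have boundary and may be disconnected.

A \emph{block} in $S$ is a closed, connected, noncompact subsurface whose boundary is a single circle. A planar block is a closed disc with a compact totally disconnected set removed from its interior. The surface $S$ is exhausted by compact connected subsurfaces obtained by removing the interiors of finitely many disjoint blocks. In a connected finite cover, the preimages of these subsurfaces are eventually connected.

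Suppose $G$ acts freely on a surface $K$. The \emph{monodromy} of a loop in $K/G$, with a chosen lift of its basepoint, is the element taking the start of the lifted path to its end. In particular, each circle above an oriented simple closed curve has a monodromy, which generates its stabilizer. To \emph{add a tube} to $K$ is to remove the orbits of two small discs and join them equivariantly by annuli.

If $K$ is connected, any finite list of small discs with disjoint orbits can be carried to any other list of the same length by a compactly supported equivariant isotopy. We call this \emph{sliding}.

\subsection{Cells and cores}
Let $X$ be a compact, totally disconnected, metrizable $G$-space, and let $X^\infty$ be a closed invariant subset. A \emph{partition} of $X$ is always a $G$-invariant finite partition into nonempty clopen sets. We regard it as a finite $G$-set.

\begin{definition}
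A \emph{cell} with \emph{center} $x$ is a clopen set $y\ni x$ such that
\begin{itemize}
\item $gy=y$ for $g\in G_x$, and $gy\cap y=\emptyset$ for all other $g$,
\item $G_{x'}\leq N_x$ for all $x'\in y\sm\{x\}$,
\item $y\cap X^\infty=\emptyset$ if $x\notin X^\infty$.
\end{itemize}
The cell is \emph{planar} if $x\notin X^\infty$. We write $G_y=G_x$ and $N_y=N_x$. A partition is \emph{cellular} if its members are cells, with centers chosen equivariantly.
\end{definition}

Since $G$ is finite, every small enough $G_x$-invariant clopen neighborhood of $x$ is a cell. For any cellular partition $Y$, the groups $N_y$ with $y\in Y$ generate $N$.

When $X=\CE(\Sigma)$, a \emph{core} with cellular partition $Y$ is a compact connected invariant subsurface $K\subset\Sigma$ with the following property. The components of $\Sigma\sm K$ are sets $V_y$, for $y\in Y$, where the ends of $\Sigma$ in $V_y$ form the set $y$, and $\overline{V}_y/G_y$ is a block that is planar if $y$ is planar.

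\begin{lemma}\label{lem:cores}
Every partition is refined by a cellular partition whose centers include a prescribed finite set. If $X=\CE(\Sigma)$, we may take it to be the partition of a core containing a prescribed compact set.
\end{lemma}

\begin{proof}
Enlarge the finite set to be invariant. For the second statement, exhaust $\Sigma$ by connected preimages $K_1\subset K_2\subset\cdots$ as above, with the compact set inside $K_1$. For each end $x$, let $V(x)$ be the largest component of any $\Sigma\sm K_i$ such that:
\begin{itemize}
\item its end set is a cell with center $x$, lies in a member of the given partition, and contains no prescribed point other than $x$;
\item its image in $S$ is planar if $x\notin X^\infty$.
\end{itemize}
These sets form an invariant family, and any two are nested or disjoint. The end sets of the maximal ones partition $X$, so there are finitely many. Remove them, and choose their centers equivariantly. The first statement is proved in the same way from a nested sequence of partitions that separates points.
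\end{proof}

\subsection{The fundamental class}\label{sec:class}
For a finite $G$-set $Y$, let $H_k(G,Y)$ be the relative integral homology of the map $EG\times_GY\to BG$. The source is a disjoint union of spaces $BG_y$, one for each orbit, and sums $\bigoplus_y$ will run over orbit representatives. The long exact sequence
\begin{equation}\label{eq:pair}
\cdots\to\bigoplus_yH_2(G_y)\to H_2(G)\to H_2(G,Y)\xrightarrow{\ \mu\ }\bigoplus_yH_1(G_y)\to H_1(G)
\end{equation}
shows that $H_2(G,Y)$ and $H_3(G,Y)$ are finite. For a map $Z\to Y$ of finite $G$-sets with fibers $Z_y$, the sequence of the triple reads
\begin{equation}\label{eq:triple}
H_3(G,Y)\to\bigoplus_yH_2(G_y,Z_y)\xrightarrow{\ \iota\ }H_2(G,Z)\to H_2(G,Y).
\end{equation}
Set $H_2(G,X)=\varprojlim H_2(G,Y)$, the limit over all partitions of $X$, and write $\omega_Y$ for the coordinates of a class $\omega$. As the groups are finite, \eqref{eq:triple} remains exact when $Z$ is a compact, totally disconnected, metrizable $G$-space.

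A \emph{$Y$-labelled surface} is a compact surface $K$ with a free $G$-action and an equivariant map $\pi_0(\partial K)\to Y$. We call the boundary components of $K$ \emph{circles}, and those of $K/G$ \emph{holes}. An equivariant map $K\to EG$, together with the labels, sends the relative fundamental class of $K/G$ to a class $[K]\in H_2(G,Y)$.

Planar labelled surfaces are described by words. Take a disc with $r$ holes and join them to a basepoint on the outer boundary by disjoint arcs. A based $G$-cover, labelled above these holes, \emph{spells} the word $w=(y_1,c_1)\cdots(y_r,c_r)$ if the lift of the $i$th arc reaches a circle with label $y_i$ and monodromy $c_i\in G_{y_i}$. The word determines the cover, which we call $D_w$. We order the arcs so that the monodromy around all the holes is $\partial w:=c_1\cdots c_r$. If $\partial w=1$, capping the outer circles gives a labelled surface, whose class we write as $[w]$. In that case we can also \emph{insert} $w$ in $K$, by replacing the orbit of a small disc by $D_w$ with the basepoint on the boundary of that disc. The result is written $K\#w$.

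We use the following standard facts. Let $\BT$ be the circle group, taken discrete.
\begin{enumerate}[label=(H\arabic*)]
\item The $y$-coordinate of $\mu[K]$ is the sum of the monodromies of the circles labelled $y$, taking one circle for each hole.
\item The class $[K]$ is additive under disjoint unions and under gluing along circles with equal labels. Adding a tube does not change it. It vanishes if the labelling extends to a locally constant equivariant map $K\to Y$. Also $[K\#w]=[K]+[w]$ and $\iota[J]=[G\times_{G_y}J]$.
\item Oriented bordism agrees with homology in degrees at most $3$. So every element of $H_2(G,Y)$ has the form $[K]$, and a closed $K$ with trivial class in $H_2(G)$ bounds a compact $3$-manifold with a free $G$-action.
\item A relative $2$-cocycle with values in $\BT$ amounts to a central extension $\hat G$ of $G$ by $\BT$ with splittings $s_y\colon G_y\to\hat G$ that are equivariant under conjugation. It defines a character of $H_2(G,Y)$, and every character arises in this way. Its value on $[w]$ is $s_{y_1}(c_1)\cdots s_{y_r}(c_r)$. If $\hat G$ has a splitting $\sigma$ over all of $G$, the character is the composition of $\mu$ with the characters $s_y\sigma^{-1}$.
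\end{enumerate}

Now let $\Sigma$ be a $G$-surface and let $Y$ be a partition of $X=\CE(\Sigma)$. Choose a compact invariant subsurface $K$ and a locally constant equivariant map $\Sigma\sm\operatorname{int}K\to Y$ that equals $y$ near each end in $y$. This labels $K$. Any two such maps agree outside a larger compact subsurface, so by (H2) the class $\omega_Y:=[K]$ is independent of the choices. These classes define the \emph{fundamental class} $\omega=\omega(\Sigma)\in H_2(G,X)$. Equivariant homeomorphisms clearly preserve it.

Suppose $K$ is a core with partition $Y$, and let $P=\pi_0(\partial K)$. Each $V_y$ is a $G_y$-surface with end space $y\sqcup P_y$, where $P_y$ is the set of circles labelled $y$. Label each circle of $K$ by itself, and let $\iota$ come from the map $X\sqcup P\to Y$. Then (H2) gives
\begin{equation}\label{eq:glue}
\omega(\Sigma)=[K]+\iota\big((\omega(V_y))_y\big)\qquad\text{in }H_2(G,X\sqcup P).
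\end{equation}
The points of $P$ have cyclic stabilizers, so $H_2(EG\times_GP)=0$. Hence the map $H_2(G,X)\to H_2(G,X\sqcup P)$ is injective.

\subsection{Residues}
An abstract \emph{end datum} is a tuple $(X,X^\infty,\gen,\omega)$ with $X$ and $X^\infty$ as above, $\omega\in H_2(G,X)$, and $\gen\in\{0,1,\dots,\infty\}$ infinite exactly when $X^\infty\neq\emptyset$. The \emph{residue} $\mu(y)\in H_1(G_y)$ of a cell $y$ is the $y$-coordinate of $\mu(\omega_Y)$, for any partition $Y$ containing $y$. By naturality of \eqref{eq:pair}, this is well defined and additive: if a cellular partition refines $Y$, then $\mu(y)$ is the sum of the images of the residues of its cells in $y$, taking one from each $G_y$-orbit. We call an end datum \emph{admissible} if it satisfies (A1)--(A3).

\begin{lemma}\label{lem:necessary}
Let $V_y$ be a complementary component of a core of $\Sigma$, with $y$ planar. For every large enough core $L$, the monodromies of the circles of $L$ inside $V_y$ generate $G_y$. Moreover, the end datum of $\Sigma$ is admissible.
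\end{lemma}

\begin{proof}
For large $L$, the surface $L\cap\overline V_y$ is a connected $G_y$-cover of a disc with holes, whose fundamental group is generated by loops around the holes. This gives the first statement, and (A2) follows from (H1). Choose $L$ so that the center of $y$ is one of its centers. Then all of these holes but one have monodromy in $N_y$, which gives (A1). For (A3), apply the first argument to $L$ itself.
\end{proof}

\begin{lemma}\label{lem:residue}
For a planar cell $y$ of an admissible end datum, $\mu(y)$ generates $G_y/N_y$.
\end{lemma}

\begin{proof}
Let $x$ be the center of $y$, and let $z\subset y$ be a cell. If its center is not $x$, then $G_z\leq N_y$ and $\mu(z)$ dies in $G_y/N_y$. If its center is $x$, subdivide $y\sm z$ into cells. Additivity then shows that $\mu(z)$ and $\mu(y)$ agree in $G_y/N_y$. Now apply (A1) and (A2).
\end{proof}

We will also need the following elementary fact.

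\begin{lemma}\label{lem:split}
Let $\hat H$ be a central extension of a finite group $H$ by $\BT$, and let $M\trianglelefteq H$ have cyclic quotient. Every splitting $s$ over $M$ that commutes with conjugation by $H$ extends to a splitting over $H$.
\end{lemma}

\begin{proof}
The subgroup $s(M)$ is normal. The quotient $\hat H/s(M)$ is a central extension of a cyclic group by a divisible group, so it splits. Take the preimage of a complement to $\BT$.
\end{proof}

\section{Classification of regular covers}\label{sec:classification}

In this section we prove Theorem \ref{thm:class}. We use the given isomorphism to identify the end data of $\Sigma$ and $\Sigma'$. The main point is the following.

\begin{proposition}\label{prop:core}
Suppose $\Sigma$ and $\Sigma'$ have the same flexible end datum. Then every core of $\Sigma$ is isomorphic, as a labelled surface, to a core of $\Sigma'$ with the same partition.
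\end{proposition}

We first derive the flexible case of the theorem from this. The proposition and the finiteness statement are proved in \S\ref{sec:proofs}.

\subsection{From cores to homeomorphisms}
Let $K\subset\Sigma$ and $K'\subset\Sigma'$ be cores with the same partition $Y$. An isomorphism of labelled surfaces $K\to K'$ identifies the end space $y\sqcup P_y$ of $V_y$ with that of $V'_y$. We call it a \emph{partial equivalence} if, for every $y$, this is an isomorphism between the end data of these $G_y$-surfaces.

\begin{lemma}\label{lem:ahead}
Every core $K$ of a $G$-surface $\Sigma$ lies in a core $L$ with the following property. If $\Sigma'$ has the same end datum as $\Sigma$, then any isomorphism from $L$ to a core of $\Sigma'$ with the same partition restricts to a partial equivalence on $K$.
\end{lemma}

\begin{proof}
By \eqref{eq:triple}, the kernel of
\[
\iota\colon\bigoplus_yH_2(G_y,y\sqcup P_y)\to H_2(G,X\sqcup P)
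\]
is finite. It therefore injects into $\bigoplus_yH_2(G_y,Z_y\sqcup P_y)$ for every fine enough partition $Z$ of $X$. Let $L$ be a core with such a partition $Z$, containing $K$ in its interior.

Given an isomorphism as in the statement, the image $K'$ of $K$ is a core with partition $Y$. The quotients of $V_y$ and $V'_y$ have genus $0$ if $y$ is planar and infinite genus otherwise, so only the fundamental classes need comparing. By \eqref{eq:glue}, the element $(\omega(V_y)-\omega(V'_y))_y$ lies in $\ker\iota$. It vanishes at level $Z$, where both classes are represented by $L\cap\overline V_y$. Hence it is zero.
\end{proof}

\begin{lemma}\label{lem:backforth}
Assuming Proposition \ref{prop:core}, every partial equivalence extends to an equivariant homeomorphism $\Sigma\to\Sigma'$ inducing the identity on $X$.
\end{lemma}

\begin{proof}
Each $V_y$ has flexible end datum, whether or not $\Sigma$ does. Indeed, either its quotient has infinite genus, or $G_y/N_y$ is cyclic and $N_y$ is generated by elements fixing infinitely many points of $y$.

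For one $y$ in each orbit, choose a core of $V_y$ in which each point of $P_y$ is a cell by itself. By Proposition \ref{prop:core} and Lemma \ref{lem:ahead}, it has a partial equivalence to a core of $V'_y$. On both sides, the new core is separated from the old one by annuli, one for each point of $P_y$. Any two equivariant orientation-preserving homeomorphisms between circles with free cyclic actions are equivariantly isotopic. So the two maps extend equivariantly across these annuli. Translating by $G$, we get a partial equivalence between larger cores of $\Sigma$ and $\Sigma'$.

The larger core of $\Sigma$ can be made to contain any compact set, and by symmetry we can do the same for $\Sigma'$. Alternating the two gives an equivariant homeomorphism in the limit. It preserves the end sets of the complementary components at every stage, and these sets separate the points of $X$.
\end{proof}

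Proposition \ref{prop:core} and these two lemmas give the first statement of Theorem \ref{thm:class}.

\subsection{Moves on labelled surfaces}\label{sec:moves}
Fix an admissible end datum and a cellular partition $Y$. A \emph{pattern} is a $Y$-labelled surface $K$ such that
\begin{itemize}
\item $K/G$ is connected,
\item for each orbit of labels, one hole carrying that orbit is designated \emph{main}, all remaining holes being \emph{extra}, and
\item a circle with planar label $y$ above an extra hole has monodromy in $N_y$.
\end{itemize}
We call the pattern \emph{connected} if $K$ itself is connected.

Let $J$ be a compact surface with a free $G_y$-action, whose quotient is connected and has two holes. Suppose the circles above one hole are identified with the main circles of $K$ labelled $y$. Gluing on $G\times_{G_y}J$ gives a pattern $K\cup J$, in which the remaining circles of $J$ are main and labelled $y$. We call it an \emph{extension} of $K$ at $y$.

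We allow the following moves between patterns.
\begin{enumerate}[label=(M\arabic*)]
\item \emph{Puncturing}: remove the orbit of a small disc and label the new circles equivariantly in any way. The new hole is extra. We also allow the inverse move, \emph{capping}.
\item \emph{Merging}: take an embedded arc between two different holes whose lifts join circles with equal labels, and cut along its preimage. The resulting hole is main if either old hole was. For planar labels we also allow the inverse move, \emph{splitting}.
\item If $\gen=\infty$: adding or removing a tube.
\item If $y$ is not planar: passing from an extension $K\cup J$ at $y$ to $K$.
\end{enumerate}
Write $K\to K'$ if a sequence of moves takes $K$ to a pattern isomorphic to $K'$. By (H2), this implies $[K]=[K']$.

For $y$ planar and $n\in N_y$, a \emph{slit} is an inserted word $(y,n)(y,n^{-1})$. It is produced by puncturing and then splitting. A lifted path that enters at the chosen disc and passes between the two new holes comes out translated by $n^{\pm1}$.

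Suppose now that our end datum is that of $\Sigma$. A pattern $K$ \emph{occurs} in $\Sigma$ if it embeds equivariantly so that the following hold.
\begin{itemize}
\item Each hole separates $S$. The subsurface it cuts off is planar if its labels are planar. If the hole is main, this subsurface has as an end the image of the centers of its labels.
\item The labelling extends to a locally constant map $\Sigma\sm\operatorname{int}K\to Y$ that equals $y$ near each end in $y$.
\end{itemize}
In this case $[K]=\omega_Y$. Arbitrarily large connected patterns occur: take a core whose partition refines $Y$ and has the centers of $Y$ among its centers, and label it by $Y$. Conversely, an occurring connected pattern without extra holes is a core with partition $Y$. For $G_y$ permutes the complementary components labelled $y$ transitively and fixes the center of $y$, so there is just one such component.

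Call $K$ \emph{visible} if some pattern $K^+$ occurs, where $K^+$ is obtained from $K$ by puncturing and, if $\gen=\infty$, adding tubes.

\begin{lemma}\label{lem:visible}
A connected visible pattern occurs.
\end{lemma}

\begin{proof}
Since $K$ is connected, we can slide each puncture labelled $y$ into a collar of a main circle labelled $y$. We can also slide both feet of each tube into a collar of one main circle with nonplanar label. Deleting these collars from $K^+$ leaves an occurrence of $K$.
\end{proof}

\begin{lemma}[The ends supply all moves]\label{lem:moves}
If $K$ is visible and $K\to K'$, then $K'$ is visible.
\end{lemma}

\begin{proof}
Let $K^+$ occur. Capping and removing tubes preserve visibility by definition. For puncturing and merging, perform the move on $K^+\subset\Sigma$, away from the additional punctures and tubes. For (M4), first slide the additional punctures and feet out of the extension, and then delete the extension. In each case the two conditions above persist. It remains to treat adding a tube and splitting.

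\medskip
\emph{Adding a tube.} Take a core $L\supset K^+$. Some block outside $L/G$ has infinite genus. In it choose standard generators $\alpha_1,\dots,\alpha_{|G|}$ on distinct handles, so that all products $\alpha_{i+1}\cdots\alpha_j$ are represented by nonseparating simple curves. Two of the initial products, counting the empty one, have equal monodromy. So some nonseparating curve in the block has trivial monodromy.

Cut $\Sigma$ along its lifts and cap with discs. The resulting surface $\Sigma_0$ is connected, since it contains $L$ and has connected quotient. Now $\Sigma$ is $\Sigma_0$ with a tube added, and we can slide the feet of this tube to any desired places in $K^+$. Sliding does not affect the ends. Hence $K^+$ with the desired tube occurs.

\medskip
\emph{Splitting.} To split a hole $(y,nc)$ into an extra hole $(y,n)$ and a hole $(y,c)$, insert the slit $(y,n)(y,n^{-1})$ in front of it and merge the last two holes. So it suffices to treat slits.

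Fix a planar label $y$ with center $x$. Let $M$ be the set of $n\in N_y$ such that inserting $(y,n)(y,n^{-1})$ at any place in any visible pattern gives a visible pattern. It contains $1$. It is invariant under conjugation by $G_y$, since translating the place conjugates the word. It is closed under products, since nested slits
\[
(y,n)(y,n')(y,n'^{-1})(y,n^{-1})
\]
can be merged into a slit for $nn'$. Suppose that the subgroup $M$ is smaller than $N_y$.

Then there are ends $x'\neq x$ arbitrarily close to $x$ with $G_{x'}\not\leq M$. Apply Lemma \ref{lem:necessary} to small neighborhoods of these ends and pass to a subsequence. We get a $G_y$-conjugacy class $C\subset N_y\sm M$ and disjoint planar blocks $B_i\subset S$ whose boundaries lift near $x$ to circles with monodromy in $C$. The $B_i$ converge to the image of $x$, and none has it as an end.

Take a core $L\supset K^+$ with $x$ as a center, and let $V$ be the complementary component at $x$. Join many of the blocks $B_i\subset V/G_y$ to a basepoint by disjoint arcs. By the pigeonhole principle, some $c\in C$ is the monodromy of $k$ of them, where $k\geq2$ is the order of $c$. A regular neighborhood of these $k$ blocks and their arcs is a planar block $B$ whose boundary has trivial monodromy. Group the last $k-1$ blocks together. Then the preimage of $B$ is $D_w$, for $w=(y,c)(y,c^{-1})$, with the preimages of two planar blocks attached. The ends in these attached pieces agree with the labels of $D_w$.

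Replace the preimage of $B$ by discs. The resulting surface is connected, as before. Slide the discs to any desired place in $K^+$ and glue the removed pieces back in there. This recovers $\Sigma$, by a homeomorphism that is the identity on ends, and shows that $K^+\#w$ occurs. As the place was arbitrary, the same holds with $c$ replaced by any element of $C$. The argument applies to every visible pattern, so $C\subset M$, a contradiction.
\end{proof}

\subsection{Quotients of infinite genus}
This case is a relative version of Livingston's argument \cite{Liv85}.

\begin{lemma}\label{lem:infinite}
Suppose $\gen=\infty$. If $K$ and $K'$ are patterns with $[K]=[K']$, and $K$ has no extra holes, then $K'\to K$.
\end{lemma}

\begin{proof}
We first show that $L\to L\cup J$ for every pattern $L$ and every extension at a label $y$.

Suppose $y$ is not planar, and double $J$ along its outer boundary. Choose arcs that end on the outer boundary and cut $J/G_y$ into an annulus. Their doubles have trivial monodromy. So $L\cup J\cup\overline J$ is obtained from $L$ by adding tubes, and (M4) removes $\overline J$.

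Suppose $y$ is planar. If $J/G_y$ has positive genus, it contains a one-holed torus. Since $G_y/N_y$ is cyclic, the Euclidean algorithm gives a nonseparating simple curve in this torus with monodromy in $N_y$. Insert a slit labelled $y$ in $J$ across this curve to make its monodromy trivial, and remove the resulting tube. Repeat until the genus is zero. Then merge the new holes into the main hole along arcs in what is left of $J$. This takes $L\cup J$ to $L$, and all the moves used are reversible.

Now we modify $K'$. For each extra hole, add a tube from near one of its circles to near a main circle with the same label, and merge along an arc through the tube. This removes the extra holes. By (H1), the main circles of $K$ and $K'$ labelled $y$ now have the same monodromy in $H_1(G_y)$. After extending $K'$, we may therefore identify $\partial K'$ with $\partial K$, equivariantly and respecting labels.

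The class of the closed surface $K\cup-K'$ in $H_2(G)$ maps to zero in $H_2(G,Y)$. By \eqref{eq:pair} it is a sum of classes from the groups $H_2(G_y)$. Represent each by a closed surface with a free $G_y$-action and connected quotient, and take the equivariant connected sum with a collar of the circles of $K'$ labelled $y$. These are further extensions, and after making them the class of $K\cup-K'$ is zero.

By (H3), there is now a connected $3$-dimensional cobordism from $K'/G$ to $K/G$, a product along the boundary, over which the cover extends. Build it from $1$-handles followed by $2$-handles. The preimage of the middle level is obtained from each of $K$ and $K'$ by adding tubes.
\end{proof}

\subsection{Quotients of finite genus}\label{sec:finitegenus}
Assume $\gen<\infty$, and put $Q=G/N$. All labels are planar and all moves are reversible, so we write $\sim$ in place of $\to$.

Let $U$ be the monoid generated by the letters $(y,n)$, with $y\in Y$ and $n\in N_y$, subject to the relations
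\begin{equation}\label{eq:relations}
\begin{gathered}
(y,1)=1,\qquad (y,n)(y,n')=(y,nn'),\\
(y,n)(y',n')=(ny',nn'n^{-1})(y,n).
\end{gathered}
\end{equation}
It is a group, on which $G$ acts by ${}^g(y,n)=(gy,gng^{-1})$. The map $\partial\colon U\to N$ is an equivariant surjective homomorphism, and $uvu^{-1}={}^{\partial u}v$. In other words, $U$ is a crossed module over $G$. In particular, $A:=\ker\partial$ is central in $U$.

The first two relations correspond to (M1) and (M2). The third is a change in the arcs used to spell a word. So words that are equal in $U$ describe covers related by moves, and $z\mapsto[z]$ is a homomorphism $A\to H_2(G,Y)$.

In the rest of this subsection, $K$ and $K'$ are connected patterns with class $\omega_Y$ whose quotients have genus $\gen$. Let $\bar K$ be $K/N$ with the circles above its extra holes capped. It is a connected $Q$-cover labelled by $Y/N$.

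\begin{lemma}\label{lem:nielsen}
If $Q$ is cyclic, then $\bar K$ and $\bar K'$ are isomorphic labelled surfaces.
\end{lemma}

\begin{proof}
Write $Q$ additively. In both surfaces, the monodromy $c_j\in Q$ of the $j$th hole is the image of the corresponding residue. By Lemma \ref{lem:residue}, it generates the stabilizer of a label of that hole. So the circles above the hole correspond bijectively to the labels in its orbit.

Nielsen's theorem \cite{Nielsen,Edmonds} says that two connected $Q$-covers of a compact connected surface $F$, with the same monodromy at each hole, differ by a homeomorphism of $F$ preserving each hole. We thus get an equivariant homeomorphism $\bar K\to\bar K'$ matching the holes. Its failure to preserve labels is an element of $\Lambda=\bigoplus_jQ/\langle c_j\rangle$. It suffices to realize every element of $\Lambda$, as a translation of the circles, by an equivariant homeomorphism of $\bar K$.

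Suppose $\gen=0$, so that the $c_j$ generate $Q$. The Dehn twist about a curve enclosing holes $i$ and $j$ lifts to the identity on one side and to translation by $\pm(c_i+c_j)$ on the other. This realizes the element with $c_j$ in place $i$, with $c_i$ in place $j$, and with zeros elsewhere. Given a prime $p$, choose $i$ so that $\langle c_i\rangle$ contains the Sylow $p$-subgroup of $Q$. The $p$-part of our element then vanishes in place $i$ and generates the $p$-part of $Q/\langle c_j\rangle$. Varying $j$ and $p$ gives all of $\Lambda$.

Suppose $\gen>0$. By Nielsen's theorem again, some nonseparating curve $\alpha$ has monodromy $a$ generating $Q$. Let $\gamma$ bound a pair of pants with $\alpha$ and hole $j$. Its monodromy is $a\pm c_j$, which equals $\ell a$ for some integer $\ell$. The product of Dehn twists $T_\gamma T_\alpha^{-\ell}$ preserves the monodromy homomorphism. One of its lifts translates the circles above hole $j$ by $\pm a$ and preserves all other circles.
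\end{proof}

\begin{lemma}\label{lem:difference}
If $\bar K\cong\bar K'$, then $K'\sim K\#z$ for some $z\in A$ with $[z]=0$.
\end{lemma}

\begin{proof}
Identify $\bar K$ with $\bar K'$, and let $F=\bar K/Q$. Choose a basepoint, $2\gen$ standard loops, and arcs to the main holes, so that these paths cut $F$ into a disc and avoid the extra holes of both patterns. Lift the basepoint to points of $K$ and $K'$ with the same image in $\bar K$. The two monodromies along each loop then agree modulo $N$. The two labels reached along each arc lie in the same $N$-orbit.

Insert a short slit in $K'$ across one of these paths, near its start. If the path is a loop, this multiplies its monodromy on the left by any chosen element of any $N_y$. If it is an arc, this translates the label it reaches by such an element. The other paths are unaffected. Since the $N_y$ generate $N$, we can make the monodromies of all loops and the labels of all arcs agree with those of $K$.

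Consider the circles reached by an arc in the two patterns, and let $y$ be their common label. By (H1), their monodromies both represent $\mu(y)$ in $G_y/N_y$. After splitting off an extra hole in $K'$, they are equal. The two labelled covers now agree outside a disc containing all extra holes. In this disc $K$ and $K'$ spell words $w$ and $w'$ with $\partial w=\partial w'$. Take $z=w^{-1}w'$. Finally, $[z]=[K']-[K]=0$.
\end{proof}

Since $K$ is connected, sliding shows that $K\#z$ does not depend on where $z$ is inserted. Set
\[
A_0=\{z\in A: K\#z\sim K\}.
\]

\begin{lemma}\label{lem:removable}
The set $A_0$ is a subgroup, and the equivalence class of $K\#z$ depends only on $zA_0$. Moreover, $A_0$ contains
\begin{enumerate}
\item the element ${}^gz\cdot z^{-1}$, for all $g\in G$ and $z\in A$;
\item the element $u^{-1}\cdot{}^hu$, whenever $h$ is the monodromy of a simple loop in $K/G$ and $u\in U$ has $\partial u$ equal to a power of $h$.
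\end{enumerate}
\end{lemma}

\begin{proof}
Any sequence of moves can be performed away from a small disc in which another word has been inserted. So $K\#z_0\sim K$ implies $K\#z_0z\sim K\#z$, which gives the first sentence. Translating the place of insertion by $g$ changes $z$ to ${}^gz$. Hence $K\#{}^gz\#z^{-1}\cong K\#z\#z^{-1}\sim K$, which is (1).

For (2), let $\partial u=h^k$. Insert $u^{-1}u$ in an annulus whose outer boundary is the given loop. Regard the inner boundary as one more hole, joined to the basepoint by one more arc. Write $\langle j\rangle$ for this hole when the lift of its arc ends at $h^j$ times the original endpoint. Changing arcs as in the third relation of \eqref{eq:relations}, the same cover is spelled in turn by
\[
u^{-1}\,u\,\langle0\rangle,\qquad u^{-1}\,\langle k\rangle\,u,\qquad u^{-1}\,{}^hu\,\langle k\rangle.
\]
Winding the last arc $k$ times backwards around the inner boundary turns $\langle k\rangle$ into $\langle0\rangle$. The first and last systems of arcs differ by a homeomorphism fixing both boundary components of the annulus. Therefore $K\#(u^{-1}\,{}^hu)\cong K\#(u^{-1}u)\sim K$.
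\end{proof}

Let $\chi\colon A\to\BT$ be a $G$-invariant character, and put
\[
\hat N_\chi=(U\times\BT)/\{(z,\chi(z)^{-1}):z\in A\}.
\]
This is a central extension of $N$ by $\BT$ and a crossed module over $G$, with $G$ acting trivially on $\BT$. Call $\chi$ \emph{extendable} if $\hat N_\chi$ is the preimage of $N$ in a central extension $\hat G$ of $G$ by $\BT$, in which conjugation induces the given action of $G$.

\begin{lemma}\label{lem:detect}
If $\chi$ is extendable and $[z]=0$, then $\chi(z)=1$.
\end{lemma}

\begin{proof}
The maps $n\mapsto(y,n)$ are equivariant splittings of $\hat G$ over the groups $N_y$. By Lemma \ref{lem:split}, we can extend them to splittings $s_y$ over $G_y$ for one $y$ in each orbit, and then to all $y$ by conjugation. By (H4), the resulting character of $H_2(G,Y)$ takes the value $\chi(z)$ on $[z]$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $Q$ is cyclic, then $K'\sim K$.
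\end{lemma}

\begin{proof}
By Lemmas \ref{lem:nielsen} and \ref{lem:difference}, we must show that $[z]=0$ implies $z\in A_0$. Let $\chi$ be a character of $A$ that is trivial on $A_0$. It is $G$-invariant by Lemma \ref{lem:removable}(1). Such characters separate the points of $A/A_0$, so by Lemma \ref{lem:detect} it suffices to show that $\chi$ is extendable.

Let $k=|Q|$, let $t\in G$ map to a generator of $Q$, and let $u\in\hat N_\chi$ lie above $t^k$. Form
\[
\Gamma=\hat N_\chi\rtimes\langle\tau\rangle,
\]
where $\tau$ has infinite order and acts as $t$. Map $\Gamma$ onto $G$ by $\tau\mapsto t$. Each element of $\Gamma$ conjugates $\hat N_\chi$ as its image in $G$ does. The kernel of $\Gamma\to G$ is $\BT\times\langle v\rangle$, where $v=u^{-1}\tau^k$. Thus $v$ centralizes $\hat N_\chi$, and
\[
\tau v\tau^{-1}=\lambda v,\qquad\text{where }\lambda=({}^tu)^{-1}u\in\BT.
\]
If $\lambda=1$, then $\Gamma/\langle v\rangle$ is the required central extension.

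Since $\tau^k=uv$ commutes with $v$, we have $\lambda^k=1$. Now let $h\in Nt^a$ be the monodromy of a simple loop in $K/G$, and lift it to $\eta\in\hat N_\chi\tau^a$. Then $\eta^k=u'v^a$, with $u'\in\hat N_\chi$ lying above $h^k$. By Lemma \ref{lem:removable}(2), $\eta$ commutes with $u'$. So it commutes with $v^a$, which says that $\lambda^{a^2}=1$. Simple loops generate $\pi_1(K/G)$ and $K$ is connected, so $k$ and these exponents $a$ have greatest common divisor $1$. Hence $\lambda=1$.
\end{proof}

\subsection{Completing the proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Let $K\subset\Sigma$ be a core with partition $Y$, and let $K'$ be a connected pattern occurring in $\Sigma'$. Both have class $\omega_Y$, and if $\gen<\infty$ both quotients have genus $\gen$. By Lemma \ref{lem:infinite} or Lemma \ref{lem:finite}, $K'\to K$. By Lemmas \ref{lem:moves} and \ref{lem:visible}, $K$ occurs in $\Sigma'$. As it is connected and has no extra holes, it occurs as a core.
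\end{proof}

\begin{proof}[Proof of the finiteness statement in Theorem \ref{thm:class}]
Fix an admissible end datum with $\gen<\infty$. An element outside $N$ fixes only finitely many ends, so the number $r$ of ends $x$ with $G_x\not\leq N$ is finite. Put $b=|Q|^{2\gen+r}\,|H^3(Q;\BT)|$. We claim that for every cellular partition $Y$, the patterns considered in \S\ref{sec:finitegenus} fall into at most $b$ equivalence classes.

The monodromies of the holes of $\bar K$ are prescribed, and at most $r$ are nontrivial. The labels of the other holes can be changed within their orbits by sliding. So there are at most $|Q|^{2\gen+r}$ possibilities for $\bar K$. Next, Ratcliffe \cite{Ratcliffe} gives an exact sequence
\[
H^2(G;\BT)\to\operatorname{Xext}_G(N,\BT)\to H^3(Q;\BT).
\]
Its middle term is the group, under Baer sum, of central extensions of $N$ by $\BT$ with a compatible crossed module structure over $G$, and its first map is restriction. Hence the extendable characters form a subgroup of index at most $|H^3(Q;\BT)|$ among the $G$-invariant characters of $A$. By Lemma \ref{lem:detect}, the elements with $[z]=0$ have at most that many images in the $G$-coinvariants of $A$. The claim now follows from Lemmas \ref{lem:difference} and \ref{lem:removable}.

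Let $\Sigma_0,\dots,\Sigma_b$ have the given end datum. In each, choose cores $K_i\subset L_i$ as in Lemma \ref{lem:ahead}. Let $Y$ be a cellular partition that refines the partitions of all the $L_i$ and has all their centers among its centers. In $\Sigma_i$ choose an occurring connected pattern $L'_i\supset L_i$ labelled by $Y$. By the claim, $L'_i\sim L'_j$ for some $i\neq j$. By Lemmas \ref{lem:moves} and \ref{lem:visible}, $L'_i$ occurs in $\Sigma_j$. The copy of $L_i$ inside it is a core of $\Sigma_j$ with the same partition as $L_i$. Lemmas \ref{lem:ahead} and \ref{lem:backforth} now give an equivariant homeomorphism $\Sigma_i\to\Sigma_j$.
\end{proof}

\section{Realizing end data}\label{sec:realization}

By Lemma \ref{lem:necessary}, what remains of Theorem \ref{thm:real} is the following.

\begin{named}{Theorem \ref{thm:real}}[Sufficiency]
Every flexible admissible end datum comes from a $G$-surface.
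\end{named}

The surface is assembled from the layers provided by the next proposition.

\begin{proposition}\label{prop:layer}
For a flexible admissible end datum, every partition has a cellular refinement $Z$ for which there is a connected pattern $K$, without extra holes, with $[K]=\omega_Z$. We can arrange that $K/G$ has genus $\gen$ if $\gen<\infty$, and positive genus otherwise.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:real}, assuming Proposition \ref{prop:layer}]
Take $K$ and $Z$ as in the proposition, and let $P=\pi_0(\partial K)$. The class $\omega-[K]\in H_2(G,X\sqcup P)$ maps to zero in $H_2(G,Z)$. By \eqref{eq:triple}, there are classes $\omega^z\in H_2(G_z,z\sqcup P_z)$ with
\begin{equation}\label{eq:remainder}
\omega=[K]+\iota\big((\omega^z)_z\big).
\end{equation}
Consider the end datum for $G_z$ given by $z\sqcup P_z$, the subset $z\cap X^\infty$ and the class $\omega^z$, with genus $0$ or $\infty$ according to whether $z$ is planar. Apply $\mu$ to \eqref{eq:remainder}. Cells inside $z$ keep their old residues. The residue of a point $p\in P_z$ is the inverse of the monodromy of the circle $p$, so it generates $G_p$. Since $G_z$ fixes the center of $z$, the new datum is admissible. It is flexible by (A1).

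Apply the proposition to this datum, starting from a partition that isolates the points of $P_z$, to get $K_z$. For each $p\in P_z$, exactly one circle of $K_z$ is labelled $p$, and its monodromy is inverse to that of $p$. So we can glue $G\times_{G_z}K_z$ to $K$. Doing this for one $z$ in each orbit gives a larger connected pattern without extra holes, labelled by a finer cellular partition of $X$.

Equation \eqref{eq:remainder} persists for the larger pattern. To see this, write the analogous equation for each $\omega^z$, identify the glued circles, and substitute. The terms belonging to the cells $\{p\}$ disappear, because $H_2(G_p,\{p\})=0$. By (H2), we obtain the desired equation with the old set $P$ still adjoined. Adjoining $P$ is injective on homology, so we may drop it.

Iterating gives $K_1\subset K_2\subset\cdots$, with partitions $Z_n$ whose mesh we make tend to zero. Let $\Sigma$ be the union. The layers are connected, so the components of $\Sigma\sm K_n$ correspond to the members of $Z_n$. Hence $\CE(\Sigma)=X$. After the first stage, a layer has quotient of positive genus exactly when its cell meets $X^\infty$. So $\Sigma/G$ has the right genus and the right nonplanar ends. Finally, \eqref{eq:remainder} gives $[K_n]=\omega_{Z_n}$ for all $n$, so $\omega(\Sigma)=\omega$.
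\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
Let $Y$ be a cellular refinement of the given partition. If $\gen=\infty$, take $Z=Y$ and represent $\omega_Y$ by a nonempty labelled surface. Add tubes until it is connected with quotient of positive genus, and puncture it so that every label appears. Then merge holes through new tubes, as in Lemma \ref{lem:infinite}.

Suppose from now on that $\gen<\infty$, so that $Q=G/N$ is cyclic.

\medskip
\emph{Step 1: a connected pattern with class $\omega_Y$.} Let $y_1,\dots,y_r$ represent the orbits in $Y$, and let $c_j\in G_{y_j}$ represent $\mu(y_j)$. By \eqref{eq:pair}, $c_1\cdots c_r\in[G,G]\leq N$. So there is a pattern $K_0$ with quotient of genus $\gen$, with main holes $(y_j,c_j)$, and with extra holes that cancel this product. We give the standard loops on the handles trivial monodromy, except that if $\gen>0$ one of them maps to a generator of $Q$. The class $\omega_Y-[K_0]$ lies in the kernel of the map
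\[
\theta\colon H_2(G,Y)\to\bigoplus_yG_y/N_y
\]
induced by $\mu$.

We claim that $\ker\theta$ is contained in the image of $A$. Consider a character of $H_2(G,Y)$ that is trivial on this image, and write it as $(\hat G,(s_y))$ by (H4). The rule $(y,n)\mapsto s_y(n)$ defines a homomorphism $U\to\hat G$ that kills $A$, and hence an equivariant splitting over $N$. By Lemma \ref{lem:split}, it extends to a splitting $\sigma$ over $G$. The characters $s_y\sigma^{-1}$ are trivial on $N_y$, so by (H4) our character factors through $\theta$. The claim follows by duality.

After inserting an element of $A$, we therefore have $[K_0]=\omega_Y$. Now insert a slit near the basepoint for every letter of $U$. The monodromy group then contains $N$. It also surjects onto $Q$: for $\gen>0$ this holds by construction, and for $\gen=0$ it follows from (A3) and Lemma \ref{lem:residue}. So the pattern is connected.

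\medskip
\emph{Step 2: generators for $N_y$.} Let $y\in Y$ have center $x$. Let $C_y\subset N_y$ be the set of elements $c$ such that every neighborhood of $x$ contains a cell $z\not\ni x$ for which $c\in G_z$ represents $\mu(z)$. We claim that $C_y$ generates $N_y$.

As $G$ is finite, $x$ has an open neighborhood $W\subset y$ such that every representative of the residue of every cell in $W\sm\{x\}$ belongs to $C_y$. Take $x'\in W\sm\{x\}$ and a cell $z\subset W\sm\{x\}$ with center $x'$. Then $C_y$ contains a whole coset of $[G_{x'},G_{x'}]$, so $\langle C_y\rangle$ contains this commutator subgroup. By (A2), it also contains elements of $G_{x'}$ that generate $H_1(G_{x'})$. Hence $G_{x'}\leq\langle C_y\rangle$. These stabilizers generate $N_y$, which proves the claim.

\medskip
\emph{Step 3: assigning ends to the extra holes.} By splitting and capping, arrange that each extra circle labelled $y$ has monodromy in $C_y$. For each extra hole, choose a circle above it, with label $y$ and monodromy $c$. Choose a cell $z\subset y$, missing the center of $y$, for which $c$ represents $\mu(z)$. Taking these cells successively closer to the centers, we make their orbits disjoint. Relabel the chosen circle by $z$ and extend equivariantly, which is possible because $c\in G_z$.

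Let $y^*$ be what remains of $y$ after removing all translates of the chosen cells, and relabel the main circles by the sets $y^*$. Each $y^*$ is a cell with $G_{y^*}=G_y$. We now have a cellular partition $Z$ and a connected $Z$-labelled surface $K$ with one hole for each orbit.

The difference $[K]-\omega_Z$ maps to zero in $H_2(G,Y)$. Its image under $\mu$ vanishes at each chosen cell $z$ by construction, and then at each $y^*$ by additivity. So it comes from some $\beta\in H_2(G)$. Since $\beta$ dies in $H_2(G,Y)$, it is a sum of classes from the groups $H_2(G_y)=H_2(G_{y^*})$. It therefore dies in $H_2(G,Z)$ too, and $[K]=\omega_Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
If $\Sigma/G$ had a planar end, then by countability it would have an isolated planar end, and this would lift to a planar end of $\Sigma$. So every action has $X^\infty=X$. Conversely, every datum $(X,X,\infty,\omega)$ is flexible and admissible. Its realization is homeomorphic to $\Sigma$ by a map inducing the identity on $X$, by Theorem \ref{thm:class} for the trivial group. Now apply Theorem \ref{thm:class} for $G$.
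\end{proof}

\section{Arbitrary finite covers}\label{sec:arbitrary}

In this section we prove Theorem \ref{thm:hurwitz} and Corollary \ref{cor:cantor}. The \emph{defect} of a partition of $d$ is $d$ minus its number of parts. We use the following result, which combines \cite[Theorem 4]{Husemoller} with \cite[Proposition 3.3 and \S5]{EKS}; see also \cite[\S2]{PP}.

\begin{theorem}[Husemoller; Edmonds--Kulkarni--Stong]\label{thm:EKS}
Assign a partition of $d$ to each boundary component of a compact connected surface $F$, so that the total defect is even. These partitions are the boundary cycle types of a connected cover of degree $d$ in each of the following cases:
\begin{itemize}
\item $F$ has positive genus;
\item $F$ is planar and the total defect is at least $3(d-1)$, unless $d=4$ and the nontrivial partitions are $(2,2),\dots,(2,2),(3,1)$.
\end{itemize}
\end{theorem}

Let $(f,m)$ be a ramified covering of $\CE(S)$. A block $B$ is \emph{adapted} to an end $e$ of $B$, called its \emph{center}, if
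\begin{itemize}
\item $B$ is planar when $e$ is planar,
\item $f^{-1}(\CE(B))$ is a disjoint union of clopen \emph{sheets} $W_x\ni x$, for $x\in f^{-1}(e)$, where $W_x\to\CE(B)$ has degree $m(x)$, and
\item $W_x\cap R\subset\{x\}$ unless $x\in R'$.
\end{itemize}
All small blocks around $e$ are adapted, with small sheets. By the proof of Lemma \ref{lem:cores}, we can write $S$ as a compact connected subsurface together with finitely many disjoint adapted blocks. We can take the compact part as large as we like and the sheets as small as we like, and we can prescribe finitely many of the centers. The same holds inside any block. If $(f,m)$ comes from a cover, we may take the sheets to be the end sets of the components above the blocks.

\begin{lemma}\label{lem:genus}
Every finite cover $\Sigma\to S$ satisfies $\CE_g(\Sigma)=f^{-1}(\CE_g(S))\cup R'$. Near a planar end $x$ of $\Sigma$, the cover is a restriction of the map $\zeta\mapsto\zeta^{m(x)}$ of the disc.
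\end{lemma}

\begin{proof}
A finite cover of a one-holed torus has positive genus, so ends above $\CE_g(S)$ are nonplanar. Suppose $e=f(x)$ is planar. Let $B$ be a small block adapted to $e$, and let $V$ be the component above it at $x$.

If $x\notin R'$, then $V\to B$ is trivial near every end of $B$ other than $e$. It therefore extends to a connected cover of a once-punctured disc, which has the stated form.

If $x\in R'$, then $B$ contains arbitrarily many disjoint blocks over which $V$ is nontrivial. A large disc with holes in $B$ has a hole with nontrivial monodromy inside each of them. By the Riemann--Hurwitz formula, $V$ has infinite genus.
\end{proof}

For the converse, we start with a local statement.

\begin{lemma}[Filling in a sheet]\label{lem:sheet}
Suppose $(f,m)$ satisfies condition \textup{(1)} of Theorem \ref{thm:hurwitz}. Let $B$ be adapted to $e$, and let $W=W_x$ be a sheet of degree $k=m(x)$. Take a degree $k$ cover of $\partial B$, assumed connected if $x\notin\CE_g(\Sigma)$. Then it extends to a connected cover of $B$ that induces the ramified covering $W\to\CE(B)$.
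\end{lemma}

\begin{proof}
The case $k=1$ is trivial. If $x\notin\CE_g(\Sigma)$, then $B$ is planar and $W\cap R\subset\{x\}$. Put $e$ at the origin of the disc and use $\zeta\mapsto\zeta^k$. Above $\CE(B)\sm\{e\}$, both $W$ and the end space of this model are ordinary $k$-fold covering spaces. They are trivial, since the base is a disjoint union of arbitrarily small clopen sets. Any isomorphism between them extends continuously over the one remaining point.

Otherwise, decompose $B$ into a compact surface $F$ and blocks $B_0,\dots,B_r$ adapted for $W$, with $B_0$ centered at $e$. If $e$ is nonplanar, take $F$ of positive genus. If $e$ is planar, then $x\in R'$, and we take the centers of $B_1,\dots,B_{k-1}$ in $f(R\cap W)$.

The group $\pi_1(F)$ is free on standard loops for the handles and for all boundary components except $\partial B_0$. We define a homomorphism from it to the symmetric group on $k$ letters. On $\partial B$ use the given cover. On $\partial B_i$, for $i\geq1$, use a permutation whose cycle type is given by the multiplicities in $W$ above the center of $B_i$. We can make the image transitive. If $F$ has positive genus, put a $k$-cycle on a handle. If not, choose the nontrivial permutation at $\partial B_i$ to send $i$ to $i+1$, for $1\leq i<k$.

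We obtain a connected cover of $F$. For $i\geq1$, its circles above $\partial B_i$ can be matched with the sheets above $B_i$, with the right degrees. We have no control over the cover of $\partial B_0$. None is needed, since the only sheet there is centered at $x\in\CE_g(\Sigma)$. So every new sheet satisfies the hypotheses of the lemma, and we repeat the construction on each.

At the $n$th step, choose the new sheets to have diameter less than $1/n$ and the new blocks to miss the $n$th set in a compact exhaustion of $B$. The union is a connected cover of $B$. At each stage its unfinished components correspond to the unfinished sheets, with the same degrees. So its end space is $W$, with the right map to $\CE(B)$ and the right multiplicities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hurwitz}]
Suppose first that $(f,m)$ comes from a cover. Lemma \ref{lem:genus} gives (1). It also shows that if all ends above $e$ are planar or have multiplicity one, then the boundary monodromy of a small block adapted to $e$ has the type of $e$ as its cycle type.

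In the situation of (2), $R$ is finite by (1). Decompose $S$ with all of $f(R)$ among the centers. The product of the boundary monodromies is a product of commutators and hence is even, which gives (2).

Suppose we are in the case excluded by (3). The accumulation point of $f(R)$ has type $(2,2)$, since the types of nearby points refine its type. Decompose $S$ with this point and the point of type $(3,1)$ among the centers. The boundary monodromy has order at most $2$ at the first and order $3$ at the second. At all other blocks it lies in the normal Klein four-group. Since $S$ is planar, the first two monodromies are inverse up to conjugacy modulo this subgroup. This is impossible, because a $3$-cycle still has order $3$ in the quotient.

\medskip

Conversely, assume (1)--(3). Decompose $S$ into a compact surface $F$ and adapted blocks. Call a partition \emph{allowed} at a center $e$ if it is obtained from the type of $e$ by subdividing parts $m(x)$ with $x\in\CE_g(\Sigma)$. It suffices to find a connected cover of $F$ with allowed boundary cycle types. Indeed, Lemma \ref{lem:sheet} then extends it to a cover of $S$ inducing $(f,m)$. By Lemma \ref{lem:genus} and (1), its set of nonplanar ends is the nonempty set $\CE_g(\Sigma)$. So the classification of surfaces identifies it with $\Sigma$, compatibly with the ends.

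We first arrange that the total defect is even. If $R\cap\CE_g(\Sigma)$ is empty, include all of $f(R)$ among the centers and use (2). Otherwise fix $x_0\in R\cap\CE_g(\Sigma)$ and make $e_0=f(x_0)$ a center. Replacing the part $m(x_0)$ by $(m(x_0)-1,1)$ changes the parity, if that is needed.

If $S$ has positive genus, take $F$ of positive genus and apply Theorem \ref{thm:EKS}. If $S$ is planar, then $R'=\CE_g(\Sigma)$ is nonempty and $f(R)$ is infinite. By including many points of $f(R)$ among the centers, we make the total defect at least $3(d-1)$. This finishes the proof unless $d=4$.

For $d=4$ we must also avoid the exceptional list in Theorem \ref{thm:EKS}. If some $e\neq e_0$ has an allowed partition of odd defect, use it, and correct the parity at $e_0$. Otherwise $e_0$ is the only accumulation point of $f(R)$, and every other point of $f(R)$ has type $(2,2)$ or $(3,1)$. If two of these points have type $(3,1)$, include both as centers. If at most one does, then points of type $(2,2)$ accumulate at $e_0$, so $e_0$ has type $(2,2)$ or $(4)$. When no point has type $(3,1)$, use the partition $(2,2)$ at $e_0$. When exactly one does, include it as a center. By (3), $e_0$ then has type $(4)$, and we use the partition $(3,1)$ there. In every case the list has even total defect and is not exceptional.
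\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cantor}]
A ramified covering is an open map, so it takes isolated points to isolated points. This proves necessity.

Conversely, suppose $X=\CE(\Sigma)$ is a Cantor set. If $\Sigma$ has finite genus, take a branched double cover of the sphere with that genus, and remove a Cantor set containing the branch values together with its preimage.

If $\Sigma$ has infinite genus, write $X\sm\CE_g(\Sigma)$ as a disjoint union of clopen Cantor sets, with diameters tending to zero if there are infinitely many. On each, choose an involution with exactly one fixed point. Together with the identity on $\CE_g(\Sigma)$, these define an involution of $X$. Its fixed set $R$ satisfies $R'=\CE_g(\Sigma)$, since $X$ has no isolated points. The quotient map is a degree two ramified covering of a Cantor set, and Theorem \ref{thm:hurwitz} applies.
\end{proof}

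\end{document}
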